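\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}^\infty}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\OC}{\mathbf{OC}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Si}{\Sigma^\infty}
\newcommand{\la}{\longrightarrow}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

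\begin{document}
\title{The topology of open and closed strings\\ in an arbitrary background}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baas, Cohen and Ram\'irez found the homotopy type of a cobordism category of open and closed strings whose $D$-branes are labels. Hanbury allowed a simply connected background with pointlike branes. We identify the classifying space, as an infinite loop space, for all backgrounds, branes and tangential structures, in every dimension $d\ge2$. The answer is an explicit extension of spectra, which in general is not the product found in the earlier cases. In even dimensions it gives the stable homology of moduli spaces of manifolds with windows. For strings with a space-filling brane it is closely related to the topological cyclic homology of the background.
\end{abstract}

\section*{Introduction}

Segal's axioms for conformal field theory lead to a category whose morphisms are surfaces. Tillmann \cite{Ti} showed that the loop space of its classifying space has the homology of $\bz\times B\Gamma_\infty$. By the theorem of Madsen and Weiss \cite{MW}, this loop space is $\Omega^\infty MTSO(2)$, where $MTSO(2)=\CP_{-1}$.

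Baas, Cohen and Ram\'irez \cite{BCR} added open strings, with endpoints labelled by a finite set $\mathscr B$ of $D$-branes. An object of their category $\sS^{\rm oc}_{\mathscr B}$ also carries an ``open boundary permutation'', which prescribes how the free boundary is to close up. They proved that
\begin{equation}\label{bcr}
\Omega|\sS^{\rm oc}_{\mathscr B}|\simeq\Omega^\infty MTSO(2)\times\prod_{b\in\mathscr B}Q(\CP_+),
\end{equation}
and that this space has the stable homology of the moduli spaces of surfaces with \emph{windows}, that is, closed free boundary components.

The labels stand for submanifolds of a background $X$ in which the strings move. Let $N$ be the disjoint union of these branes. The strongest extension of \eqref{bcr} known to us is due to Hanbury \cite{Ha}, who obtained a similar product when $X$ is simply connected and $N$ is discrete. Genauer \cite{Ge} treated all dimensions and tangential structures, but for a different category. His category has no boundary permutations and no condition on the outgoing boundary, and it has a different homotopy type.

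Our aim is to remove the restrictions on the background, the branes, the tangential structure and the dimension. Fix $d\ge2$ and a map $\theta:B\to BO(d)$ with $B$ path connected. Let $\xi$ be the corresponding vector bundle, $B'$ its sphere bundle, and $\theta':B'\to BO(d-1)$ the induced structure. There is a cofibre sequence of Thom spectra \cite{GMTW}
\begin{equation}\label{cof}
MT\theta\la\Si B_+\xrightarrow{\ \pi\ }MT\theta'\la\Sigma MT\theta ,
\end{equation}
where $\pi$ is the Pontryagin--Thom map of $B'\to B$. A \emph{system of branes} is any map $f:A\to B'$, and we put $\alpha=\theta' f$. Let $\cW$ be the moduli space of closed connected $(d-1)$-manifolds with $\alpha$-structure; its points are the possible windows. The universal family over $\cW$ has a Pontryagin--Thom map $\tau:\Si\cW_+\to MT\alpha$. Define $\OC$ to be the homotopy pullback of
\[
\Si\cW_+\xrightarrow{\ f\tau\ }MT\theta'\xleftarrow{\ \pi\ }\Si B_+ .
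\]
It lies in a cofibre sequence
\[
MT\theta\la\OC\la\Si\cW_+\xrightarrow{\ \delta\ }\Sigma MT\theta,
\]
where $\delta$ is $f\tau$ followed by the last map of \eqref{cof}. In Section~1 we define the open-closed category $\sS$ associated to $(\theta,f)$.

\begin{theorem}\label{main}
\begin{enumerate}
\item For all $d\ge2$, $\theta$ and $f$, the category $\sS$ is symmetric monoidal, and there is an equivalence of infinite loop spaces
\[
|\sS|\simeq\Omega^{\infty-1}\OC .
\]
\item If $d$ is even, the moduli space of manifolds with windows, stabilised as in Theorem~\ref{homology}, maps acyclically to $\Omega^\infty\OC$.
\end{enumerate}
\end{theorem}

Oriented strings in a path connected space $X$ correspond to $B=BSO(2)\times X$. Then $B'\simeq X$, and a system of branes is any map $f:N\to X$. It need not be injective, so the branes may carry bundles. We write $\sS(X,N)$ and $\OC(X,N)$ in this case. The space of windows is the Borel construction $\cW=LN_{hS^1}$ of the free loop space, and $\delta$ is the composite
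\[
\Si\cW_+\xrightarrow{\ \tau\ }\Sigma^{-1}\Si N_+\xrightarrow{\ f\ }\Sigma^{-1}\Si X_+\xrightarrow{\ u\wedge 1\ }\Sigma MTSO(2)\wedge X_+ .
\]
Here $\tau$ is the circle transfer followed by evaluation, and $u:S^{-2}\to MTSO(2)$ is the bottom cell. Let $\cM(X,N)$ be the moduli space of connected oriented surfaces in $X$ with one parametrised boundary circle at the base point and any number of windows in $N$. It is an $E_2$-space under the pair of pants product.

\begin{theorem}\label{strings}
Let $X$ be path connected and let $f:N\to X$ be any map.
\begin{enumerate}
\item $\Omega B\cM(X,N)\simeq\Omega|\sS(X,N)|\simeq\Omega^\infty\OC(X,N)$.

\item For each component $N_b$ of $N$, consider the map of reduced spectra $u\wedge f_b:\Sigma^{-2}\Si N_b\to MTSO(2)\wedge X$. If all these maps are null, then $\delta$ is null, and as infinite loop spaces
\begin{equation}\label{prod}
\Omega|\sS(X,N)|\simeq\Omega^\infty(MTSO(2)\wedge X_+)\times Q\big((LN_{hS^1})_+\big).
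\end{equation}
If every $N_b$ is a suspension, $\delta$ is null only in this case.

\item Suppose that $X$ and $N$ have finite Betti numbers $b_j$ and that every $N_b$ is simply connected. Let $\rho_j$ be the rank of $f_*:H_j(N;\bq)\to H_j(X;\bq)$. Then for $k\ge0$,
\[
\dim\pi_k\OC(X,N)\otimes\bq=\sum_{i\ge-1}b_{k-2i}(X)+b_k(LN_{hS^1})-\rho_{k+1}-\rho_{k+2}.
\]
Thus the two sides of \eqref{prod} are not weakly equivalent unless $\rho_j=0$ for all $j>0$.

\item Suppose that $X$ is simply connected and that $\pi_0LN$ is finite. Consider the moduli space of connected surfaces of genus $g$ with non-empty fixed boundary and with prescribed numbers, all at least $w$, of windows in the classes of $\pi_0LN$. It maps to a union of components of $\Omega^\infty\OC(X,N)$, and the relative homology vanishes in degrees $\le\min(2g/3,\,w/2)$.

\item For the space-filling brane $N=X$ we have $\OC(X,X)\simeq\fib(\tau)\vee\Si(\CP\times X)_+$. If $X$ is simply connected of finite type, then after $p$-completion
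\[
\Si X_+\vee\Sigma\OC(X,X)\simeq TC(X;p)\vee\Sigma\Si(\CP\times X)_+ .
\]
\end{enumerate}
\end{theorem}

Part 2 applies whenever each brane is null-homotopic in $X$. It therefore contains \eqref{bcr} and Hanbury's formula, with no hypothesis on $\pi_1X$. Part 3 shows that the product formula already fails for the brane $\mathbb{CP}^1\subset\mathbb{CP}^2$. Part 5 is a two-dimensional counterpart of Steinebrunner's model for $TC$ by reduced one-dimensional bordisms \cite{Sb}.

The proofs reverse the order used in \cite{BCR,Ha}. We first compute $|\sS|$, without homological stability, by fibring $\sS$ over a category of free boundaries. This use of the boundary functor is due to Steimle \cite{St}, and the category of free boundaries is a slice of the reduced bordism category of \cite{Ha,Sb}. Stable homology is then deduced from a theorem of Galatius and Randal-Williams \cite{GRW2}, by working fibrewise over the space of windows. That idea goes back to B\"odigheimer and Tillmann \cite{BT} and was developed for other decorations by Bonatto \cite{Bo}.

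Two limitations should be stated. We make no claim about stable homology in odd dimensions. Also, Theorem~\ref{homology} requires $B$ to have a finite $d/2$-skeleton and $\pi_0\cW$ to be countable. For oriented strings Theorem~\ref{strings}(1) removes these conditions.

Section~1 defines $\sS$ and its monoidal structure. Sections~2 and~3 prove the two parts of Theorem~\ref{main}, and Section~4 proves Theorem~\ref{strings}. In Section~5 we treat boundary permutations that ignore the branes, as in the literal definition of \cite{Ha}, again for all $X$ and $N$.

\section{Open-closed cobordisms with structure and the category $\sS$}

We regard the usual topological categories of embedded cobordisms as $\infty$-categories. All pullbacks, fibres and colimits are homotopy invariant ones, and $|\sC|$ denotes the classifying space of $\sC$. Signs of maps of spectra are suppressed.

A $\theta$-structure on a manifold $M$ of dimension $j\le d$ is a bundle map $\mathbb R^{d-j}\oplus TM\to\xi$. For $j<d$ this amounts to a $\theta'$-structure. Let $\sC_\theta$ be the category of closed $(d-1)$-manifolds and $d$-dimensional cobordisms with $\theta$-structure. Let $\sC_{\theta'}$ and $\sC_\alpha$ be the corresponding categories one dimension lower.

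\begin{definition}
The objects of $\sC^\partial$ are compact $(d-1)$-dimensional $\theta$-manifolds with boundary. A morphism $M\to M'$ is a compact $d$-dimensional $\theta$-manifold $W$ with corners, with $\partial W=M\cup\partial_{\rm f}W\cup M'$, where the \emph{free boundary} $\partial_{\rm f}W$ is a cobordism from $\partial M$ to $\partial M'$. Taking free boundaries defines a functor $\partial:\sC^\partial\to\sC_{\theta'}$, whose fibre over $\varnothing$ is $\sC_\theta$.

A superscript $b$ denotes the subcategory of those $W$ in which every component meets the outgoing boundary $M'$.
\end{definition}

These categories are symmetric monoidal under disjoint union. As usual, this is made precise by labelling components with elements of finite sets, which produces $\Gamma$-objects. We use four known facts.

\begin{enumerate}
\item[(F1)] The sequence $|\sC_\theta|\to|\sC^\partial|\to|\sC_{\theta'}|$ is equivalent to $\Omega^{\infty-1}$ of the first three terms of \eqref{cof} \cite{GMTW,Ge}. A family of closed manifolds, viewed as endomorphisms of $\varnothing$, corresponds to its Pontryagin--Thom map. The equivalences commute with relabelling and discarding components, so they are infinite loop maps (compare \cite{Ng}).

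\item[(F2)] For $d\ge2$, the map $|\sC^b_\theta|\to|\sC_\theta|$ is an equivalence (\cite[Theorem 6.1]{GMTW}, \cite[Theorem 3.1]{GRW1}).

\item[(F3)] The functor $\partial$ is a cartesian and a cocartesian fibration \cite{St}. The cocartesian lift at $M$ of $V:\partial M\to Q$ is the morphism $M\to V_!M=M\cup V$ obtained from $(M\cup V)\times[0,1]$ by moving the corners. Composing with it merely attaches a collar.

\item[(F4)] Let $\mathscr A\to\mathscr A'$ be a cocartesian fibration whose transport functors induce equivalences of classifying spaces. Then $|\sD\times_{\mathscr A'}\mathscr A|\simeq|\sD|\times_{|\mathscr A'|}|\mathscr A|$ for every $\sD\to\mathscr A'$. This is a form of Quillen's Theorem B; see \cite[Section 3]{St}.
\end{enumerate}

We now generalise boundary permutations. Let
\[
\cV=\sC_\alpha(\varnothing,\varnothing)\simeq\coprod_{k\ge0}(\cW^k)_{h\Sigma_k}
\]
be the monoid of closed $\alpha$-manifolds. For an object $P$ of $\sC_\alpha$, let $\sR(P)$ be the space of cobordisms $P\to\varnothing$ with no closed components. We call these \emph{closures} of $P$. Splitting off the closed components gives an equivalence of $\cV$-spaces $\sC_\alpha(P,\varnothing)\simeq\sR(P)\times\cV$. Hence
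\begin{equation}\label{R}
\sR=\sC_\alpha(-,\varnothing)_{h\cV}
\end{equation}
is a presheaf on $\sC_\alpha$. A cobordism acts on a closure by gluing and then discarding closed components.

\begin{definition}
Let $\sE\to\sC_\alpha$ be the right fibration associated to $\sR$. The \emph{open-closed category} is
\[
\sS=\sE\times_{\sC_{\theta'}}\sC^{\partial,b}.
\]
\end{definition}

An object of $\sS$ is thus a compact $\theta$-manifold whose boundary is lifted to the branes and given a closure. A morphism is an open-closed cobordism whose free boundary is lifted to the branes, together with an identification of the closure of the source with the pulled back closure of the target.

For oriented strings, a closure consists of a matching of the positive with the negative endpoints, and a path in $N$ for each matched pair. When $N=\mathscr B$ is discrete, this is an open boundary permutation compatible with the labels. The diffeomorphism groups of morphisms have contractible components \cite{ES}, because each component of the surface has some fixed boundary. So $\sS(*,\mathscr B)$ is a model for the category of \cite{BCR}.

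Let $\mathscr V\subset\sC_\alpha$ be the full subcategory on $\varnothing$. By \eqref{R}, $\sR$ is the left Kan extension of the terminal presheaf along this inclusion. The resulting factorisation $\mathscr V\to\sE\to\sC_\alpha$ is functorial in the inclusion and preserves finite products, so it can be applied to $\Gamma$-objects. It therefore consists of symmetric monoidal functors, and the pullback $\sS$ is symmetric monoidal.

\section{The homotopy type of the category $\sS$}

Theorem~\ref{main}(1) will follow from the next two statements.

\begin{proposition}\label{pullback}
The functor $\sC^{\partial,b}\to\sC_{\theta'}$ is a cocartesian fibration. For every functor $\sD\to\sC_{\theta'}$, the natural map
\[
|\sD\times_{\sC_{\theta'}}\sC^{\partial,b}|\la|\sD|\times_{|\sC_{\theta'}|}|\sC^\partial|
\]
is an equivalence.
\end{proposition}

\begin{lemma}\label{E}
The functor $\mathscr V\to\sE$ induces an equivalence of infinite loop spaces $Q(\Sigma\cW_+)\simeq|\mathscr V|\simeq|\sE|$.
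\end{lemma}

\begin{proof}[Proof of Proposition \ref{pullback}]
The cocartesian lifts in (F3) lie in $\sC^{\partial,b}$. A morphism out of $M\cup V$ lies in $\sC^{\partial,b}$ if and only if its composite with the lift does. This proves the first claim. The description of the lifts also shows that transport commutes with disjoint union.

Write $\sF^b_P\subset\sF_P$ for the fibres over $P$, and let $M$ be an object of $\sF_P$. We claim that
\[
\phi_M=(-\sqcup M):\sC^b_\theta\la\sF^b_P
\]
induces an equivalence of classifying spaces.

Bending $M\times[0,1]$ exhibits a dual $M^\vee$ of $M$ in $\sC^\partial$. The coevaluation $\varnothing\to M^\vee\sqcup M$ lies in $\sC^{\partial,b}$. Applying $\partial$ gives duality data $c:\varnothing\to P^\vee\sqcup P$ and $e:P\sqcup P^\vee\to\varnothing$. Define $\psi:\sF^b_P\to\sC^b_\theta$ by $\psi(y)=e_!(y\sqcup M^\vee)$.

The composite $\psi\phi_M$ is translation by the object $e_!(M\sqcup M^\vee)$. It induces an equivalence, since $|\sC^b_\theta|$ is grouplike by (F1) and (F2). The other composite is
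\[
\phi_M\psi(y)\simeq(e\sqcup1)_!(y\sqcup M^\vee\sqcup M).
\]
The coevaluation of $M$ factors as a cocartesian morphism followed by a morphism $c_!\varnothing\to M^\vee\sqcup M$ in $\sF^b_{P^\vee\sqcup P}$. This gives a natural transformation
\[
y\simeq(e\sqcup1)_!(1\sqcup c)_!\,y\la\phi_M\psi(y),
\]
where the first equivalence is the triangle identity. So $|\phi_M\psi|$ is homotopic to the identity, and the claim follows. The same proof works without the superscript $b$.

By the claim and (F2), $|\sF^b_P|\to|\sF_P|$ is an equivalence for every $P$. Now let $V:P\to Q$ be a morphism. If $\sF_P$ contains an object $M$, then $V_!\phi_M\simeq\phi_{V_!M}$, so $V_!$ induces an equivalence. If $\sF_P$ is empty, then so is $\sF_Q$, because $V$ has cartesian lifts. Thus (F4) applies to both $\sC^{\partial,b}$ and $\sC^\partial$. The map $|\sC^{\partial,b}|\to|\sC^\partial|$ is an equivalence on fibres over $|\sC_{\theta'}|$, hence an equivalence, and the proposition follows.
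\end{proof}

\begin{proof}[Proof of Lemma \ref{E}]
The space $|\sE|$ is the colimit of $\sR$. A representable presheaf has contractible colimit, so \eqref{R} gives $|\sE|\simeq *_{h\cV}=|\mathscr V|$. Since $\cV$ is the free $E_\infty$-space on $\cW$, the Barratt--Priddy--Quillen--Segal theorem \cite{Se} identifies $|\mathscr V|=B\cV$ with $Q(\Sigma\cW_+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Take $\sD=\sE$ in Proposition~\ref{pullback}. With Lemma~\ref{E} and (F1), this gives an equivalence of $E_\infty$-spaces
\[
|\sS|\simeq Q(\Sigma\cW_+)\times_{\Omega^{\infty-1}MT\theta'}\Omega^{\infty-1}\Si B_+ .
\]
An infinite loop map out of $Q(\Sigma\cW_+)$ is determined by its restriction to $\Sigma\cW_+$. By (F1), the one occurring here is $\Omega^{\infty-1}(f\tau)$. Since $\Omega^{\infty-1}$ preserves pullbacks, the right side is $\Omega^{\infty-1}\OC$.
\end{proof}

\section{The homology type of the category $\sS$}

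In this section $d=2n$. Put $W_{1,1}=S^n\times S^n\setminus\operatorname{int}D^{2n}$. Following \cite{GRW2}, a $\theta$-structure on $W_{1,1}$ is \emph{admissible} if there are two oriented embeddings of $S^n\times D^n$, with cores meeting transversely in one point, on each of which the structure extends over $\mathbb R^{2n}$ along some oriented embedding. Its underlying map to $B$ is then null-homotopic. For oriented strings, admissibility says only that the map to $X$ is null-homotopic.

A non-empty closed $\theta$-manifold $P$ of dimension $d-1$ is an object of $\sS$. Let $\cM(P)\subset\sS(\varnothing,P)$ consist of those $W$ for which $W\to B$ is $n$-connected. Such a $W$ has fixed boundary $P$ and any finite collection of windows. Let $\Pi(P)$ be the space of paths from $\varnothing$ to $P$ in $|\sS|$. When non-empty, it is equivalent to $\Omega^\infty\OC$.

If $K:P\to P'$ is a morphism and $(K,P)$ is $(n-1)$-connected, then $(W\cup K,W)$ is $(n-1)$-connected. So $K$ maps $\cM(P)$ into $\cM(P')$.

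\begin{theorem}\label{homology}
Let $K_i:P_i\to P_{i+1}$, $i\ge0$, be morphisms of $\sS$ between non-empty closed manifolds, with $\cM(P_0)\ne\varnothing$. Suppose that
\begin{enumerate}
\item[(a)] each pair $(K_i,P_i)$ is $(n-1)$-connected;
\item[(b)] the interior of $K_i$ contains an admissible copy $h_i$ of $W_{1,1}$, and $h_i$ and $h_{i+1}$ lie in the same component of $K_i\cup K_{i+1}$;
\item[(c)] every component of $\cW$ occurs among the windows of infinitely many $K_i$.
\end{enumerate}
Then the canonical map
\[
\hocolim_i\cM(P_i)\la\hocolim_i\Pi(P_i)\simeq\Omega^\infty\OC
\]
is acyclic. In particular it is a homology equivalence.
\end{theorem}

Such sequences exist when $B$ has a finite $n$-skeleton and $\pi_0\cW$ is countable. Let $P_0$ be the boundary of a $\theta$-handlebody, with handles of index $\le n$, that is $n$-connected over $B$. Suppose that $P_i\to B$ is $(n-1)$-connected and that $V$ is the next window required. Form the boundary connected sum of $P_i\times[0,1]$, $V\times[0,1]$ and an admissible $W_{1,1}$. Attach handles of index $\le n$ to the outgoing end until the map to $B$ is $n$-connected. The result is connected and satisfies (a), and its outgoing end is again $(n-1)$-connected over $B$.

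We first recall the case without windows. A \emph{stabilising sequence} is a sequence $Z_0\to Z_1\to\cdots$ in $\sC_\theta$ in which each cobordism has the form $([0,1]\times Z_m)\#(S^n\times S^n)$. The sums are all formed in the same component, and the structure on each $W_{1,1}$ is admissible. Let $\cN(Z)\subset\sC_\theta(\varnothing,Z)$ be the subspace of manifolds that are $n$-connected over $B$.

\begin{theorem}[{\cite[Theorem 1.5]{GRW2}}]\label{grw}
Let $n\ge1$. For a stabilising sequence with $\cN(Z_0)\neq\varnothing$, the canonical map
\[
\hocolim_m\cN(Z_m)\la\hocolim_m\Path_{|\sC_\theta|}(\varnothing,Z_m)
\]
is acyclic.
\end{theorem}

We shall apply this to boundaries that include arbitrary windows, so we need to dispense with the hypothesis $\cN(Z_0)\ne\varnothing$.

\begin{lemma}\label{nonempty}
If $B$ admits an $n$-connected map from a finite complex, the conclusion of Theorem~\ref{grw} holds for every stabilising sequence.
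\end{lemma}

\begin{proof}
If the target is empty there is nothing to prove. Otherwise $[Z_0]=0$ in $\pi_{-1}MT\theta$, and it suffices to find one $m$ with $\cN(Z_m)\ne\varnothing$.

The Pontryagin--Thom construction gives a compact manifold $W$ with boundary $Z_0$, a map $\ell:W\to B$, and a stable isomorphism between $TW$ and $\ell^*\xi$, extending the given structure on $Z_0$. By surgery below the middle dimension \cite[Section 2]{Kr} we may assume that $\ell$ is $n$-connected. Let $\epsilon(W)$ be $\chi(W)$ minus the Euler number of $\ell^*\xi$, taken relative to the outward normal section on the boundary.

The space $O/O(2n)$ is $(2n-1)$-connected. So the only obstruction to deforming the stable isomorphism, relative to $Z_0$, to an unstable one lies in the twisted group
\[
H^{2n}\big(W,Z_0;\pi_{2n}(O/O(2n))\big)\cong\bz .
\]
A generator of $\pi_{2n}(O/O(2n))$ corresponds to $TS^{2n}$, which has Euler number $2$. Hence the obstruction is $\pm\epsilon(W)/2$.

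Connected sum with a stably framed $S^n\times S^n$ keeps $\ell$ $n$-connected and adds $2(-1)^n$ to $\epsilon$. We may therefore assume that $(-1)^n\epsilon(W)=2m\ge0$. Glue on the first $m$ cobordisms of the sequence. This does not change $\epsilon$, since they have unstable structures.

Now replace each of the $m$ admissible copies of $W_{1,1}$ by a disc. On such a copy we may take the map to $B$ to be constant, so that the structure is a framing. Its restriction to $\partial W_{1,1}$ extends stably over the disc, because $S^n\times S^n$ and $S^{2n}$ are stably parallelisable and Whitehead products in $O$ vanish. Each replacement preserves the Euler number of $\ell^*\xi$ and subtracts $2(-1)^n$ from $\chi$. The resulting manifold is $W$ with a collar attached. It has boundary $Z_m$, is $n$-connected over $B$, and has $\epsilon=0$. It thus gives a point of $\cN(Z_m)$.
\end{proof}

Next we separate the windows from the interior. Projection to $\sE$ gives maps $\sS(\varnothing,P)\to\cV$ and $\Pi(P)\to\Omega|\sE|\simeq Q(\cW_+)$. Put
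\[
Y(P)=\cV\times_{Q(\cW_+)}\Pi(P).
\]
There is a map $\sS(\varnothing,P)\to Y(P)$ over $\cV$, natural for morphisms between closed objects. A point $V\in\cV$ determines the object $V_!\varnothing=V$ of $\sC_\theta$.

\begin{lemma}\label{fibre}
On fibres over $V\in\cV$, the map $\cM(P)\to Y(P)$ is equivalent to the canonical map
\[
\cN(V^\vee\sqcup P)\la\Path_{|\sC_\theta|}(\varnothing,V^\vee\sqcup P).
\]
This identification is compatible with composing with cobordisms that have no windows.
\end{lemma}

\begin{proof}
By Proposition~\ref{pullback}, $\sS\to\sE$ is a cocartesian fibration, and the fibre of $|\sS|\to|\sE|$ over $\varnothing$ is $|\sC^b_\theta|\simeq|\sC_\theta|$. Precompose with the cocartesian lift $\varnothing\to V_!\varnothing$, and with the path that it defines in $|\sS|$. This identifies the map of fibres of $\sS(\varnothing,P)\to Y(P)$ with
\[
\sC_\theta^b(V,P)\la\Path_{|\sC_\theta|}(V,P).
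\]
A manifold that is $n$-connected over $B$ is connected, so it satisfies the condition $b$ automatically. Restrict to these manifolds and use the duality of $V$ in $\sC_\theta$ to move $V$ to the outgoing end.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homology}]
We show that both maps in
\[
\hocolim\cM(P_i)\la\hocolim Y(P_i)\la\hocolim\Pi(P_i)
\]
are acyclic.

Let $V_i\in\cV$ be the free boundary of $K_i$. The second map is a base change of
\[
\hocolim\big(\cV\xrightarrow{V_0}\cV\xrightarrow{V_1}\cdots\big)\la\Omega B\cV .
\]
By (c), every component of $\cV$ divides a product $V_i\cdots V_j$ with $i$ as large as we please. Since $\cV$ is homotopy commutative, this map is acyclic by the group completion theorem \cite{MS}, in the form proved in \cite{RW1}. Acyclicity is a condition on fibres, so it passes to the base change.

For the first map, fix $y\in Y(P_i)$. For $j\ge i$ let $\Phi_j$ be the fibre of $\cM(P_j)\to Y(P_j)$ over the image of $y$. We use reduced homology, with $\tilde H_{-1}(\varnothing)=\bz$. As $i$ and $y$ are arbitrary, it suffices to show that every class in $\tilde H_*(\Phi_i)$ dies in some $\tilde H_*(\Phi_j)$.

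Using (a) and (b), choose inductively submanifolds $E_1\subset E_2\subset\cdots$, with $E_m\subset K_i\cup\dots\cup K_{i+m-1}$, as follows. Start with a collar of $P_i$. Join $h_i,h_{i+1},\dots$ in turn to one component of its outer boundary by thickened arcs, each time adding a further collar. Then $E_m$ is a cobordism $P_i\to Q_m$ without windows, and $P_i\to Q_1\to Q_2\to\cdots$ is a stabilising sequence.

Let $\Psi_m$ be the fibre of $\cM(Q_m)\to Y(Q_m)$ over the image of $y$. The hypothesis of Lemma~\ref{nonempty} holds because $\cM(P_0)\neq\varnothing$. So Lemmas~\ref{nonempty} and~\ref{fibre} show that $\hocolim\Psi_m$ is acyclic. A given class in $\tilde H_*(\Phi_i)$ therefore dies in some $\Psi_m$.

Write $K=K_i\cup\dots\cup K_{i+m-1}$ as a composite $K'\circ E_m$. The pair $(K',Q_m)$ is diffeomorphic to the pair obtained from $(K,P_i)$ by replacing the $m$ copies of $W_{1,1}$ by discs. The collapse map $K\to K'$ is $n$-connected, so $(K',Q_m)$ is $(n-1)$-connected. Thus $K'$ maps $\cM(Q_m)$ to $\cM(P_{i+m})$, and $\Phi_i\to\Phi_{i+m}$ factors up to homotopy through $\Psi_m$. Hence the class dies in $\Phi_{i+m}$.
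\end{proof}

\section{Using a background space}

We now take $d=2$, $B=BSO(2)\times X$ and $A=N$. Then $MT\theta=MTSO(2)\wedge X_+$ and $MT\theta'=\Sigma^{-1}\Si X_+$, and the last map of \eqref{cof} is $u\wedge1$. This gives the description of $\delta$ in the introduction. We prove the five parts of Theorem~\ref{strings} in order.

\begin{proof}[Proof of part 1]
Let $S^1$ denote the constant circle at the base point, so that $\cM(X,N)=\sS(\varnothing,S^1)$. Inserting a surface into a square in the constant cylinder defines a map of $E_1$-spaces $\cM(X,N)\to\sS(S^1,S^1)$. It induces a map
\[
\lambda:\Omega B\cM(X,N)\la\Omega|\sS(X,N)|\simeq\Omega^\infty\OC(X,N).
\]
Surfaces are compact, so both sides commute with filtered colimits of maps $N\to X$. We may therefore assume that $X$ and $N$ are finite complexes. Then $\pi_0\cM(X,N)$ is countable.

Choose surfaces $k_0,k_1,\ldots\in\cM(X,N)$ so that each contains an admissible $W_{1,1}$ and is surjective on $\pi_1X$, and so that every component of $\cM(X,N)$ divides infinitely many of them. Let $K_i:S^1\to S^1$ be the corresponding cobordisms. Conditions (a) and (b) of Theorem~\ref{homology} are clear. For (c), note that any loop in $N$ bounds an annulus together with its reverse, and this annulus can be joined by a tube to the constant disc. So every kind of window occurs in $\cM(X,N)$.

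Each $K_i$ maps all of $\cM(X,N)$ into the subspace $\cM(S^1)$ of $\pi_1$-surjective surfaces. Hence the two spaces have equivalent telescopes. By the group completion theorem, the homology of this telescope is $H_*(\Omega B\cM(X,N))$. Theorem~\ref{homology} now shows that $\lambda$ is a homology equivalence. As a map of loop spaces, it is then a weak equivalence.
\end{proof}

\begin{proof}[Proof of part 2]
The spectrum $\Si\cW_+$ is a wedge indexed by the components $N_b$, so we may assume that $N$ is connected. Choose a base point and split $\Si N_+\simeq S^0\vee\Si N$. By naturality, the component of $\tau$ in $S^{-1}$ factors through the transfer $\pi:\Si\CP_+\to S^{-1}$. This is annihilated by $u$, by \eqref{cof}. Thus $\delta=\Sigma(u\wedge f)\circ\bar\tau$, where $\bar\tau:\Si\cW_+\to\Sigma^{-1}\Si N$ is the other component. If $u\wedge f$ is null then so is $\delta$, and \eqref{prod} follows.

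The universal circle bundle is trivial over $\Omega N\to\cW$. So $\Sigma\bar\tau$ restricts on $\Sigma\Si\Omega N$ to the stabilisation of the evaluation $\Sigma\Omega N\to N$. If $N$ is a suspension, this has a section, and then $\delta\simeq0$ implies $u\wedge f\simeq0$.
\end{proof}

\begin{proof}[Proof of part 3]
We use rational coefficients. We first show that $\tau^*:H^{k+1}(N)\to H^k(LN_{hS^1})$ is injective for $k\ge0$. We may assume that $N$ is simply connected, and then that $k\ge1$.

Let $(\Lambda U,d)$ be a minimal model of $N$. By \cite{VB}, a model of $LN_{hS^1}$ is
\[
\big(\Lambda U\otimes\Lambda sU\otimes\bq[z],\ d+zs\big),
\]
where $|z|=2$ and $s$ is the derivation of degree $-1$ with $s^2=0$ and $ds=-sd$. For a cocycle $x$ of degree $k+1$, the class $\tau^*[x]$ is a non-zero multiple of $[sx]$. By naturality it is enough to check this for the fundamental class of $K(\bq,k+1)$. There $H^k$ of the model is spanned by $sx$ and, if $k$ is even, $z^{k/2}$. The class $\tau^*[x]$ vanishes on the copy of $BS^1$ given by the base point, and it restricts to the cohomology suspension of $x$ on the based loop space. This proves the assertion.

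Suppose that $sx=(d+zs)y$. The differential preserves the number of factors from $sU$ minus the power of $z$. So we may take $y=\sum_{i=0}^m z^iy_i$, where $y_i$ has $i+1$ factors from $sU$. The top power of $z$ gives $sy_m=0$. By the Poincar\'e lemma for $s$, we have $y_m=sy'$ for some $y'$.

If $m>0$, subtracting $(d+zs)(z^{m-1}y')$ from $y$ lowers $m$. We may therefore assume that $y=sy'$ with $y'\in\Lambda^+U$. Then $s(x+dy')=0$. Since $s$ is injective on $\Lambda^+U$, we get $x=-dy'$. Thus $\tau^*$ is injective.

It follows that $\tau_*:H_k(LN_{hS^1})\to H_{k+1}(N)$ is onto. The map $u\wedge1$ is rationally injective, so $\delta$ has rank $\rho_{k+1}$ on $\pi_k$ for $k\ge0$. The Thom isomorphism gives
\[
\pi_k(MTSO(2)\wedge X_+)\otimes\bq\cong\bigoplus_{i\ge-1}H_{k-2i}(X),
\]
and the formula follows from the long exact sequence of $\delta$. If $\rho_j\ne0$ with $j>0$, then $j\ge2$, and the two sides of \eqref{prod} have homotopy groups of different ranks in degree $j-1$.
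\end{proof}

\begin{proof}[Proof of part 4]
Let $P$ be the fixed boundary and let $\bw=(w_t)$ list the numbers of windows, for $t\in\pi_0\cW=\pi_0LN$. The assignment $(W:M\to M')\mapsto\chi(W)-\chi(M)$ is a functor to the group $\bz$, so it defines a locally constant function on $\Pi(P)$. The map $\Pi(P)\to Q(\cW_+)$ defines locally constant window numbers. Fixing the values of these functions singles out unions of components
\[
\cM_{g,\bw}\la Y_{g,\bw}\la\Pi_{g,\bw}
\]
of $\cM(P)\to Y(P)\to\Pi(P)$. We treat the two maps separately.

The first is a map over the component $\cV_{\bw}$ of $\cV$. Its fibres are described by Lemma~\ref{fibre}. For surfaces with non-empty fixed boundary in a simply connected $X$, Randal-Williams \cite[Section 1.3]{RW2}, improving on \cite{CM}, proved that increasing the genus from $g$ is onto on $H_k$ for $3k\le2g$ and an isomorphism for $3k\le 2g-2$. Together with Theorem~\ref{grw}, this shows that the relative homology of the fibres vanishes in degrees $\le2g/3$. By the Serre spectral sequence the same holds for the first map.

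The second map is the base change of $\cV_{\bw}\to Q_{\bw}(\cW_+)$ along $\Pi_{g,\bw}\to Q_{\bw}(\cW_+)$. The fibre of the latter is a union of components of $\Omega^\infty MT\theta$, on which $\pi_1^s(\cW_+)$ acts by translation through $\delta$.

The kernel of the Hurewicz map $\pi_1^s(\cW_+)\to G:=H_1(\cW;\bz)$ is generated by the classes $\eta\cdot[t]$. These are killed by $\delta$, because $\delta[t]$ lies in $\pi_{-1}MT\theta\cong H_1(X)=0$. So the homology of the fibre is a module over $R=\bz[G]$. By the Serre and universal coefficient spectral sequences, it suffices to prove that
\[
H_k(Q_{\bw}(\cW_+),\cV_{\bw};R)=0\quad\text{for }k\le w/2 .
\]
The telescope of the spaces $\cV_{\bw}$ maps acyclically to $Q_{\bw}(\cW_+)$. It is therefore enough to show that adding one window of class $t$ has vanishing relative homology with coefficients in $R$ in degrees $\le w_t/2$.

Write $\Sym^m$ for the homotopy orbits of the $m$-th derived tensor power over $R$, and put $C_t=C_*(\cW_t;R)$. The local system $R$ is defined by an $E_\infty$-map $\cV\to BG$, so
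\[
C_*(\cV_{\bw};R)\simeq\bigotimes_t\Sym^{w_t}C_t .
\]
A point of $\cW_t$ gives a map $R\to C_t$, whose cofibre $\bar C$ has homology only in degrees $\ge1$. This map filters $\Sym^mC_t$, with quotients $\Sym^i\bar C\otimes C_*(B\Sigma_{m-i})$. Hence the cofibre of $\Sym^mC_t\to\Sym^{m+1}C_t$ is filtered with quotients
\[
\Sym^{m+1}\bar C\qquad\text{and}\qquad\Sym^i\bar C\otimes C_*(B\Sigma_{m+1-i},B\Sigma_{m-i}),\quad 0\le i\le m.
\]
By Nakaoka's theorem \cite{Na}, $H_k(\Sigma_{j+1},\Sigma_j)=0$ for $k\le j/2$. Also $\Sym^i\bar C$ has no homology below degree $i$. So all these quotients have vanishing homology in degrees $\le m/2$, as required.
\end{proof}

The bound $w/2$ cannot be improved. For $X=N=*$, the map $\Pi_{g,w}\to Q_wS^0$ has a section by part 2, while its restriction to $\cM_{g,w}$ factors through $B\Sigma_w$. For $j=\lfloor w/2\rfloor+1$, the class in $H_j(Q_wS^0;\mathbb F_2)$ obtained by translating $(Q^1[1])^j$ does not come from $B\Sigma_w$.

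Nor can simple connectivity be dropped from part 4. Let $X$ be a closed surface of genus two, let $N=\varnothing$, and take the constant circle as fixed boundary. By Kneser's inequality, maps from a surface of genus $g$ have bounded degree, whereas $\Pi_g$ has components of every degree. So the comparison map is not onto on $\pi_0$ for any $g$.

\begin{proof}[Proof of part 5]
Let $\kappa:\CP\times X\to LX_{hS^1}$ be the inclusion of the constant loops. The universal circle bundle pulls back along $\kappa$ to $B'\to B$, so $\pi\simeq\tau\kappa$. Thus $\OC(X,X)$ is the fibre of
\[
(\tau,-\tau\kappa):\Si(LX_{hS^1})_+\vee\Si(\CP\times X)_+\la\Sigma^{-1}\Si X_+ .
\]
A shear automorphism of the source turns this map into $(\tau,0)$, which proves the first statement. For $X$ simply connected of finite type, B\"okstedt, Carlsson, Cohen, Goodwillie, Hsiang and Madsen \cite{BCCGHM} proved that $TC(X;p)\simeq\Si X_+\vee\Sigma\fib(\tau)$ after $p$-completion; see also \cite[Section 5.3]{Sb}. This gives the second statement.
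\end{proof}

\section{Using permutations that ignore the $D$-branes}

Write $\sC_1(N)$ for the category of oriented one-dimensional cobordisms with a map to $N$, and $\sC_1$ for $\sC_1(*)$. Let $\sE_*$ be the category $\sE$ for $N=*$. The category $\tilde{\mathcal C}^b_{X,N}$ defined in \cite[Section 2.1]{Ha} equips each object with a matching of its endpoints that takes no account of their positions in $N$. In our notation it is
\[
\tilde{\mathcal C}^b_{X,N}\simeq\sE'\times_{\sC_1(X)}\sC^{\partial,b},\qquad\text{where }\ \sE'=\sC_1(N)\times_{\sC_1}\sE_* .
\]
Proposition~\ref{pullback} determines its classifying space as well.

\begin{theorem}\label{blind}
For every map $f:N\to X$ of based spaces with $X$ path connected, there is an equivalence of infinite loop spaces
\[
|\tilde{\mathcal C}^b_{X,N}|\simeq\Omega^{\infty-1}\Big(\Si\CP_+\vee\cofib\big(u\wedge f:\Sigma^{-2}\Si N\to MTSO(2)\wedge X_+\big)\Big).
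\]
\end{theorem}

\begin{proof}
We first check that the forgetful functor $F:\sC_1(N)\to\sC_1$ satisfies the hypothesis of Quillen's Theorem B. For an object $c$ of $\sC_1(N)$, the functor $c\sqcup-:F/\varnothing\to F/Fc$ has a left adjoint, because $c$ is dualisable. So it induces an equivalence of classifying spaces. A morphism $v:c\to c'$ gives a natural transformation from $(Fv)_*\circ(c\sqcup-)$ to $c'\sqcup-$. Hence $(Fv)_*:|F/Fc|\to|F/Fc'|$ is an equivalence. Every morphism of $\sC_1$ has the form $Fv$, since the base point of $N$ gives a section of $F$. Thus $|F/\varnothing|$ is the fibre of $|F|:Q(N_+)\to QS^0$.

By \eqref{R}, we have $|\sE'|\simeq|F/\varnothing|_{h\cV}$, where $\cV$ is now the monoid of closed oriented $1$-manifolds. So $|\sE'|\to|\sE_*|\simeq B\cV$ also has fibre $|F/\varnothing|$. Consequently
\[
|\sE'|\simeq Q(N_+)\times_{QS^0}Q(\Sigma\CP_+)\simeq\Omega^{\infty-1}\big(\Sigma^{-1}\Si N\vee\Si\CP_+\big).
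\]
By Proposition~\ref{pullback} and \eqref{cof}, $|\tilde{\mathcal C}^b_{X,N}|$ is $\Omega^{\infty-1}$ of the fibre of a map from this wedge to $\Sigma MTSO(2)\wedge X_+$. On the first summand this map is $\Sigma(u\wedge f)$. On the second it factors through $\Sigma u\circ\pi$, which is null.
\end{proof}

When $N$ is a point the two kinds of permutation coincide, and Theorem~\ref{blind} agrees with \cite{Ha}. When $N$ consists of $m\ge2$ points, the distinction matters. For $X=*$, Theorem~\ref{blind} shows that $\pi_1|\tilde{\mathcal C}^b_{X,N}|$ has rank $2$, while \eqref{prod} shows that $\pi_1|\sS(X,N)|$ has rank $1+m$. The product formula of \cite{Ha} should therefore be read for permutations that respect the labels, and in that form it is a case of Theorem~\ref{strings}(2).

\begin{thebibliography}{99}

\bibitem{BCR} N.~A. Baas, R.~L. Cohen and A. Ram\'irez, \emph{The topology of the category of open and closed strings}, Contemp. Math. 407 (2006); arXiv:math/0411080.

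\bibitem{BT} C.-F. B\"odigheimer and U. Tillmann, \emph{Stripping and splitting decorated mapping class groups}, Progr. Math. 196 (2001).

\bibitem{BCCGHM} M. B\"okstedt, G. Carlsson, R. Cohen, T. Goodwillie, W.-C. Hsiang and I. Madsen, \emph{On the algebraic $K$-theory of simply connected spaces}, Duke Math. J. 84 (1996).

\bibitem{Bo} L.~B. Bonatto, \emph{Decoupling decorations on moduli spaces of manifolds}, Math. Proc. Cambridge Philos. Soc.; arXiv:2008.01643.

\bibitem{CM} R.~L. Cohen and I. Madsen, \emph{Surfaces in a background space and the homology of mapping class groups}, arXiv:math/0601750.

\bibitem{ES} C.~J. Earle and A. Schatz, \emph{Teichm\"uller theory for surfaces with boundary}, J. Differential Geom. 4 (1970).

\bibitem{GMTW} S. Galatius, I. Madsen, U. Tillmann and M. Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. 202 (2009).

\bibitem{GRW1} S. Galatius and O. Randal-Williams, \emph{Stable moduli spaces of high-dimensional manifolds}, Acta Math. 212 (2014).

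\bibitem{GRW2} S. Galatius and O. Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. II}, Ann. of Math. 186 (2017); arXiv:1601.00232.

\bibitem{Ge} J. Genauer, \emph{Cobordism categories of manifolds with corners}, Trans. Amer. Math. Soc. 364 (2012); arXiv:0810.0581.

\bibitem{Ha} E. Hanbury, \emph{An open-closed cobordism category with background space}, Algebr. Geom. Topol. 9 (2009); arXiv:0902.0705.

\bibitem{Kr} M. Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999).

\bibitem{MW} I. Madsen and M. Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. 165 (2007).

\bibitem{MS} D. McDuff and G. Segal, \emph{Homology fibrations and the ``group-completion'' theorem}, Invent. Math. 31 (1976).

\bibitem{Na} M. Nakaoka, \emph{Decomposition theorem for homology groups of symmetric groups}, Ann. of Math. 71 (1960).

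\bibitem{Ng} H.~K. Nguyen, \emph{On the infinite loop space structure of the cobordism category}, Algebr. Geom. Topol. 17 (2017); arXiv:1505.03490.

\bibitem{RW1} O. Randal-Williams, \emph{`Group-completion', local coefficient systems and perfection}, Q. J. Math. 64 (2013).

\bibitem{RW2} O. Randal-Williams, \emph{Resolutions of moduli spaces and homological stability}, J. Eur. Math. Soc. 18 (2016); arXiv:0909.4278.

\bibitem{Se} G. Segal, \emph{Categories and cohomology theories}, Topology 13 (1974).

\bibitem{St} W. Steimle, \emph{An additivity theorem for cobordism categories}, Algebr. Geom. Topol. 21 (2021); arXiv:1805.04100.

\bibitem{Sb} J. Steinebrunner, \emph{The classifying space of the one-dimensional bordism category and a cobordism model for TC of spaces}, J. Topol. 14 (2021); arXiv:2004.14902.

\bibitem{Ti} U. Tillmann, \emph{On the homotopy of the stable mapping class group}, Invent. Math. 130 (1997).

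\bibitem{VB} M. Vigu\'e-Poirrier and D. Burghelea, \emph{A model for cyclic homology and algebraic $K$-theory of $1$-connected topological spaces}, J. Differential Geom. 22 (1985).

\end{thebibliography}
\end{document}
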